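\documentclass[12pt,a4paper]{article}
\usepackage[height=22cm,width=16cm,centering]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[sort&compress,numbers]{natbib}
\usepackage{hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\MP}{M_{\rm P}}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cD}{\mathcal D}

\begin{document}

\begin{titlepage}
\begin{center}
\vglue .3in
{\LARGE\bf Nonlinear de Sitter Stability and\\[3mm]
Planck-Suppressed Curvature Terms\\[3mm]
in the Effective Field Theory of Gravity}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vglue .6in

\begin{abstract}\normalsize
We study de Sitter spacetime in gravity with the corrections $R^2$, $R_{\mu\nu}R^{\mu\nu}$, $R_{\mu\nu\kappa\lambda}R^{\mu\nu\kappa\lambda}$ and a Maxwell field. It has been argued that these terms destabilize the Universe unless their couplings exceed $10^{118}$. We treat the full classical fourth-order equations, with no symmetry, linearization or reduction of order. We prove that de Sitter spacetime is nonlinearly exponentially stable if and only if the scalar mode and the spin-2 ghost both have positive squared mass. When the masses are comparable, the allowed size of the curvature perturbation and the decay rate are uniform as the masses tend to infinity. The solutions then follow general relativity for all future time, up to an error of order $H/\MP$, even if the ghost is excited initially. Thus couplings of order one with the right signs give a classically stable de Sitter Universe, however small the Hubble parameter $H$ is.
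\end{abstract}
\end{titlepage}

\section{Introduction}

Loop corrections add terms quadratic in the curvature to the Einstein--Hilbert action~\cite{Stelle,Donoghue}. With a Maxwell field as matter, the resulting action is
\begin{equation}\label{eq:action}
\int d^4x\sqrt{-g}\left[\frac{\MP^2}{2}\left(R-2\Lambda-F_{\mu\nu}F^{\mu\nu}\right)
+\frac12\left(a_1R^2+a_2R_{\mu\nu}R^{\mu\nu}+a_3R_{\mu\nu\kappa\lambda}R^{\mu\nu\kappa\lambda}\right)\right],
\end{equation}
where $\MP^2=1/8\pi G_N$ and $\Lambda=3H^2>0$. The field equations depend only on
\begin{equation}
\alpha_1=a_1+\tfrac13a_2+\tfrac13a_3,\qquad \alpha_2=a_2+4a_3,
\end{equation}
which we assume to be nonzero. Around de Sitter spacetime the theory propagates the graviton, a scalar and a spin-2 ghost. The last two have squared masses
\begin{equation}\label{eq:masses}
m_0^2=\frac{\MP^2}{6\alpha_1},\qquad
M^2=2H^2-\frac{\MP^2+24\alpha_1H^2}{\alpha_2}.
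\end{equation}

The small parameter $H/\MP$ multiplies the highest derivatives, so it is not evident that the corrections have a small effect. Matsui~\cite{Matsui}, and Matsui and Watamura~\cite{MW}, examined this question for flat Friedmann--Lema\^itre--Robertson--Walker (FLRW) metrics. They found runaway solutions for $\alpha_1<0$. For $\alpha_1>0$ they found Planck-frequency oscillations, which they rejected as a source of energetic photons, following Ref.~\cite{HW}. They concluded that smaller couplings make the instability worse and that $|\alpha_1|\gtrsim10^{118}$ is required.

FLRW metrics do not excite the ghost. Its effect has been studied in anisotropic homogeneous models~\cite{BH,TT} and in linear perturbation theory during inflation~\cite{DSSY,DKMT,PZK,DDT}. In the latter the Bardeen potentials grow, and whether this growth is physical has been debated. The recent analysis~\cite{DDT} finds a decaying electric Weyl tensor and leaves nonlinear control open. For the full equations, local well-posedness is known~\cite{Noakes,FHK} and there are numerical evolutions~\cite{HL}. Ref.~\cite{FHK} poses the long-time effect of the heavy modes as an open problem.

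Global theorems are available when the spin-2 ghost is absent. De Sitter spacetime is nonlinearly stable in general relativity~\cite{Friedrich,Ringstrom}. Reall and Warnick~\cite{RW} justified the classical low-energy expansion in a scalar model. Closest to our aim, LeFloch and Ma~\cite{LM} proved uniform global stability and convergence to general relativity for $f(R)$ gravity near Minkowski spacetime. Their data are well prepared, meaning that the oscillating part of the curvature tends to zero with the coupling, and their convergence rates hold on compact regions. We know of no corresponding theorem that includes the ghost, even at fixed couplings.

In this paper we prove that de Sitter spacetime is nonlinearly exponentially stable in the theory~\eqref{eq:action} exactly when
\begin{equation}\label{eq:criterion}
m_0^2>0\qquad\text{and}\qquad M^2>0 .
\end{equation}
The perturbations need no symmetry. They may contain Planck-frequency curvature oscillations whose amplitude is a small fixed fraction of $H^2$, independent of $H/\MP$. We also bound the deviation from general relativity by $O(H/\MP)$, uniformly in time.

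In Section~\ref{sec:equations} we separate the massive modes in the nonlinear field equations. In Section~\ref{sec:stability} we prove stability, compare with general relativity, and derive the conditions on the couplings. Section~\ref{sec:conclusion} discusses the scope of the results. Two appendices treat the frame equations and the local Cauchy problem.

\section{Modified Einstein equations and massive modes}\label{sec:equations}

We use signature $(-+++)$ and units $H=1$. A superscript $\circ$ denotes the traceless part. The deviations from de Sitter curvature are
\begin{gather}
\cK_{\mu\nu\kappa\lambda}=R_{\mu\nu\kappa\lambda}-g_{\mu\kappa}g_{\nu\lambda}+g_{\mu\lambda}g_{\nu\kappa},\nonumber\\
Z_{\mu\nu}=R_{\mu\nu}-3g_{\mu\nu},\qquad \phi=\tr Z=R-12,\qquad S=Z^\circ .
\end{gather}
Up to the Gauss--Bonnet term, the quadratic part of the Lagrangian is $\frac12\alpha_1R^2+\frac14\alpha_2W^2$, where $W$ is the Weyl tensor. With $m_2^2=-\MP^2/\alpha_2$, the field equations are the source-free Maxwell equations and (see e.g.~\cite{LPPS})
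\begin{equation}\label{eq:field}
G_{\mu\nu}+3g_{\mu\nu}
+\frac{1}{3m_0^2}\left(RS_{\mu\nu}-\nabla_\mu\nabla_\nu R+g_{\mu\nu}\Box R\right)
-\frac{2}{m_2^2}B_{\mu\nu}=T_{\mu\nu}.
\end{equation}
Here $T_{\mu\nu}=2(F_{\mu\kappa}F_\nu{}^\kappa)^\circ$. The Bach tensor $B$ and the Lichnerowicz operator $\Delta_L$ are
\begin{align}
2B&=\Delta_LS+2(S^2)^\circ+\tfrac13\left(RS-(\nabla\nabla R)^\circ\right),\\
\Delta_LS_{\mu\nu}&=\Box S_{\mu\nu}+2R_{\mu\kappa\nu\lambda}S^{\kappa\lambda}-2R^\kappa{}_{(\mu}S_{\nu)\kappa}.
\end{align}
For a flat FLRW metric with Hubble rate $h(t)>0$ and $F=0$, Eq.~\eqref{eq:field} is equivalent to
\begin{equation}\label{eq:FLRW}
h^2=1-m_0^{-2}\left(6h^2\dot h+2h\ddot h-\dot h^2\right).
\end{equation}
This is the equation of Ref.~\cite{Matsui} without its anomaly term, so our $\alpha_1$ is the one used there.

Put $r=m_2^2/m_0^2$, so that $M^2=2+r(m_0^2+4)$. The trace and the traceless part of Eq.~\eqref{eq:field} are
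\begin{gather}
\Box\phi=m_0^2\phi,\label{eq:phi}\\
\Delta_LS+2(S^2)^\circ-m_2^2S+\tfrac13(1-r)\left[(12+\phi)S-(\nabla\nabla\phi)^\circ\right]=-m_2^2T.\label{eq:S}
\end{gather}
We fix $\sigma>0$ and $\varrho\ge1$. Until Section~\ref{sec:couplings} we assume
\begin{equation}\label{eq:range}
m_0^2\ge\sigma,\qquad M^2\ge\sigma,\qquad \varrho^{-1}\le M^2/m_0^2\le\varrho .
\end{equation}
Every pair of masses obeying Eq.~\eqref{eq:criterion} lies in such a range, and the range has no upper bound on the masses. We write $A*B$ for a finite sum of products of components, with constant coefficients that are bounded uniformly on the range~\eqref{eq:range}. Note that $r$ is such a coefficient.

For large masses, the terms $\nabla\nabla\phi$ and $m_2^2T$ in Eq.~\eqref{eq:S} are too large to be treated as sources. We remove them by defining
\begin{equation}\label{eq:variables}
m^2=m_0^2+4,\quad \zeta=\frac{m_0^2}{m^2},\quad
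V=\frac{\nabla\phi}{m},\quad U=\frac{(\nabla\nabla\phi)^\circ}{m^2},\quad
\psi=S-\tfrac13U-\zeta T .
\end{equation}
Derivatives of the curvature are also used as unknowns in the local theory~\cite{Noakes,FHK}. In these variables
\begin{equation}\label{eq:Zsplit}
Z=Z_{\rm m}+\zeta T,\qquad Z_{\rm m}=\psi+\tfrac13U+\tfrac14\phi\,g .
\end{equation}
We use the commutation identities
\begin{align}
\Box\nabla_\mu\phi&=\nabla_\mu\Box\phi+R_{\mu\nu}\nabla^\nu\phi,\nonumber\\
\Delta_L\nabla_\mu\nabla_\nu\phi&=\nabla_\mu\nabla_\nu\Box\phi
+\left(2\nabla_{(\mu}R_{\nu)\kappa}-\nabla_\kappa R_{\mu\nu}\right)\nabla^\kappa\phi .
\end{align}
The second gives $\Delta_LU=m_0^2U+m^{-1}\nabla Z*V$. For the operator $P=\Delta_L+4-rm^2$ we therefore have
\begin{align*}
PS&=\tfrac13(1-r)m^2U-m_2^2T+Z*Z,\\
PU&=(1-r)m^2U+m^{-1}\nabla Z*V,\\
P(\zeta T)&=-m_2^2T+\zeta(\Delta_L+4)T ,
\end{align*}
where the first line is Eq.~\eqref{eq:S}. Both large terms cancel in $P\psi$. On traceless symmetric tensors $\Delta_L=\Box-8+\cK*{}$, and the Maxwell equations imply $\Box F={\rm Riem}*F$. We obtain the exact system
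\begin{align}
(\Box-m_0^2-3)V&=Z*V,\nonumber\\
(\Box-m_0^2-8)U&=\cK*U+m^{-1}\nabla Z*V,\label{eq:covariant}\\
(\Box-M^2-2)\psi&=\cK*\psi+Z*Z+m^{-1}\nabla Z*V+\nabla F*\nabla F+F*F+\cK*F*F.\nonumber
\end{align}
The Bianchi identity $\nabla^\mu S_{\mu\nu}=\frac14\nabla_\nu\phi$, the first commutation identity and $\nabla^\mu T_{\mu\nu}=0$ give
\begin{equation}\label{eq:div}
\nabla^\mu V_\mu=\zeta m\phi,\qquad
\nabla^\mu U_{\mu\nu}=\frac34mV_\nu+\frac{Z_{\nu\mu}V^\mu}{m},\qquad
\nabla^\mu\psi_{\mu\nu}=-\frac{Z_{\nu\mu}V^\mu}{3m}.
\end{equation}
No nonlinear term in Eqs.~\eqref{eq:covariant} and~\eqref{eq:div} carries a positive power of the masses.

\section{Nonlinear stability of spacetime}\label{sec:stability}

In this section we construct a positive energy that decreases because of the expansion. It is unrelated to the Hamiltonian, so the sign of the ghost kinetic term plays no role.

\subsection{De Sitter spacetime and its perturbations}\label{sec:data}

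Let $\Sigma$ be a closed oriented three-manifold with a reference metric $\bar\gamma$. Such a manifold is parallelizable, and we fix a global $\bar\gamma$-orthonormal frame $\partial_i$. The basic example is a flat torus with its coordinate frame. We use Gaussian coordinates, $g=-dt^2+\gamma_t$ with $t\ge t_0\ge0$, and an orthonormal frame
\begin{equation}
e_0=\partial_t,\qquad e_I=e^{-t}f_I{}^i\partial_i,\qquad \nabla_{e_0}e_\mu=0 .
\end{equation}
All components refer to this frame, and repeated capital indices are summed. The connection is
\begin{equation}\label{eq:connection}
\nabla_{e_I}e_0=k_{IJ}e_J,\qquad
\nabla_{e_I}e_J=\epsilon_{JKL}\,\omega_{IL}e_K+k_{IJ}e_0 .
\end{equation}
Put $q_{IJ}=k_{IJ}-\delta_{IJ}$ and $\theta=\tr q$, and let $\mathbf E,\mathbf B$ be the electric and magnetic fields. We group the unknowns as
\begin{equation}
v=(\theta,q,\omega,\mathbf E,\mathbf B),\qquad \Phi=(\phi,V,U,\psi).
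\end{equation}
The flat de Sitter solution is $f=\mathbf 1$, $v=0$, $\Phi=0$.

Initial data consist of $(\gamma,k,Z,\dot Z,\mathbf E,\mathbf B)$ at $t=t_0$, with a choice of frame $e_I$. Let $D$ be the connection of $\gamma$ and put $\cD_\nu=\nabla^\mu S_{\mu\nu}-\frac14\nabla_\nu\phi$. The constraints are
\begin{gather}
{}^{(3)}\!R+(\tr k)^2-|k|^2=6+Z_{00}+Z_{II},\qquad D_Jk_{JI}-D_I\tr k=Z_{0I},\nonumber\\
D_I\mathbf E_I=D_I\mathbf B_I=0,\qquad \cD_\nu=\dot\cD_\nu=0.\label{eq:constraints}
\end{gather}
Time derivatives that are not part of the data are eliminated with Eqs.~\eqref{eq:phi} and~\eqref{eq:S}, the Maxwell equations and Appendix~\ref{app:frame}. Every solution satisfies these constraints. Conversely, smooth data satisfying them have a unique smooth local development (Appendix~\ref{app:local}).

Let $\|\cdot\|_n$ and $\langle\cdot,\cdot\rangle_n$ be the $H^n(\Sigma)$ norm and inner product of components, defined with the $\partial_i$ and the volume form of $\bar\gamma$. Fix an integer $s\ge4$ and set
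\begin{equation}\label{eq:norms}
\|u\|_X^2=\|u\|_s^2+\frac{e^{-2t}}{m^2}\|u\|_{s+1}^2,\qquad
\cN^2=\|v\|_X^2+\|\Phi\|_s^2+\frac1{m^2}\sum_{\mu=0}^3\|e_\mu\Phi\|_s^2 .
\end{equation}
The first $s$ derivatives are measured in Hubble units, and the last one in units of the heavy mass.

\begin{theorem}\label{thm:stability}
Let $0<\delta<\sigma/(\sigma+8)$. There are $\varepsilon_0,C>0$, depending only on $\sigma,\varrho,\delta,s$ and the reference frame on $\Sigma$, with the following property. For any masses in the range~\eqref{eq:range}, smooth data obeying the constraints and
\begin{equation}\label{eq:small}
\cN(t_0)+\|f(t_0)-\mathbf 1\|_X\le\varepsilon\le\varepsilon_0
\end{equation}
have a smooth development on $[t_0,\infty)\times\Sigma$, and
\begin{equation}\label{eq:decay}
\cN(t)+\|\cK(t)\|_{s-1}\le C\varepsilon e^{-\delta(t-t_0)},\qquad \|f(t)-\mathbf 1\|_X\le C\varepsilon .
\end{equation}
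The spacetime is future causally geodesically complete, and $e^{-2t}\gamma_t$ converges in $H^s$.
\end{theorem}

There are many data of this kind that excite the ghost. Let $\bar\gamma$ have constant scalar curvature $\bar R$, and let $\chi$ be any transverse traceless tensor. Take $f=\mathbf 1$, $F=0$ and
\begin{equation}\label{eq:example}
k_{IJ}=h\delta_{IJ},\quad h=\left(1-\tfrac16e^{-2t_0}\bar R\right)^{1/2},\quad
Z=0,\quad \dot Z_{0\mu}=0,\quad \dot Z_{IJ}=\chi_{IJ}.
\end{equation}
Only the last constraint needs checking. On the initial slice Eq.~\eqref{eq:S} reduces to $\ddot S=-3h\dot S$, so $\dot\cD_0=-h\chi_{II}=0$ and $\dot\cD_J=D_I\chi_{IJ}=0$.

On the flat torus these data have $\cN(t_0)=\|\chi\|_s/m$. The theorem therefore applies to every $\chi$ with $\|\chi\|_s\le\varepsilon_0m$. For other $\bar\gamma$ the norm has an additional term $O(e^{-t_0})$, and the theorem applies for large $t_0$. This includes the closed slicing of de Sitter spacetime.

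\subsection{Evolution equations in the Gaussian frame}

Define $(\curl u)_{IJ}=\epsilon_{IKL}e_Ku_{LJ}$, and similarly for vectors. The frame and connection obey
\begin{equation}\label{eq:f}
\dot f=-qf
\end{equation}
and
\begin{align}
\dot\theta+2\theta&=-Z_{00}+v*v,\nonumber\\
\dot q_{IJ}+3q_{IJ}-\theta\delta_{IJ}+(\curl\omega)_{IJ}&=Z_{IJ}-\tfrac12(Z_{00}+Z_{KK})\delta_{IJ}+v*v,\label{eq:frame}\\
\dot\omega_{IJ}+\omega_{IJ}-(\curl q)_{IJ}&=-\epsilon_{IJK}Z_{0K}+v*v,\nonumber
\end{align}
as shown in Appendix~\ref{app:frame}. Symmetric hyperbolic frame systems of this type are known in general relativity~\cite{ERW,FS}. We keep $\theta$ as a separate unknown because the trace of the second equation has no damping. The Maxwell equations are
\[
\dot{\mathbf E}+2\mathbf E-\curl\mathbf B=v*v,\qquad \dot{\mathbf B}+2\mathbf B+\curl\mathbf E=v*v.
\]
By Eq.~\eqref{eq:Zsplit}, these equations combine into
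\begin{equation}\label{eq:v}
\dot v+\mathsf A^Ie_Iv+\mathsf Dv=\ell(Z_{\rm m})+Q_\zeta(v).
\end{equation}
Here the $\mathsf A^I$ are constant symmetric matrices, $\ell$ is a constant linear map, and $Q_\zeta=Q_0+\zeta\,\ell(T)$ is quadratic. Since $|\theta\tr q|\le\theta^2+|q|^2$, every vector $v$ satisfies
\begin{equation}\label{eq:damping}
v\cdot\mathsf Dv=2\theta^2+3|q|^2-\theta\tr q+|\omega|^2+2|\mathbf E|^2+2|\mathbf B|^2\ge|v|^2 .
\end{equation}
Appendix~\ref{app:frame} also gives
\begin{equation}\label{eq:K}
\cK=(\text{terms linear in } e_Iv,\ v,\ Z)+v*v .
\end{equation}

Next we turn to the massive fields. By Eq.~\eqref{eq:connection}, a covariant tensor $\Theta$ satisfies $\nabla_0\Theta=\dot\Theta$ and $\nabla_I\Theta=e_I\Theta-\Omega_I\Theta+v*\Theta$. The operator $\Omega_I$ acts on each index as $(\Omega_IV)_0=V_I$, $(\Omega_IV)_J=\delta_{IJ}V_0$. Hence
\begin{equation}\label{eq:box}
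\Box\Theta\simeq-\ddot\Theta-3\dot\Theta+e_Ie_I\Theta-2\Omega_Ie_I\Theta+\Omega_I\Omega_I\Theta .
\end{equation}
The sign $\simeq$ denotes equality up to \emph{error terms}. These are
\[
v*\Phi,\qquad v*v*\Phi,\qquad v*e_\mu\Phi,\qquad (e_Iv)*\Phi,
\]
together with the nonlinear terms of Eqs.~\eqref{eq:covariant} and~\eqref{eq:div}. All of them are estimated in the next subsection.

The term $\Omega_Ie_I\Theta$ couples the components with a strength comparable to the damping. The divergence identities make this coupling triangular. For the vector $V$ and a traceless symmetric tensor $\Theta$ we have
\begin{equation}
e_IV_I\simeq\nabla^\mu V_\mu+\dot V_0+3V_0,\qquad
e_I\Theta_{I\nu}\simeq\nabla^\mu\Theta_{\mu\nu}+\dot\Theta_{0\nu}+4\Theta_{0\nu},
\end{equation}
and the last two operators in Eq.~\eqref{eq:box} have the components
\[
\begin{array}{c|c|c}
\text{component}&\Omega_Ie_I&\Omega_I\Omega_I\\ \hline
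V_0&e_IV_I&3V_0\\
V_J&e_JV_0&V_J\\
\Theta_{00}&2e_I\Theta_{I0}&8\Theta_{00}\\
\Theta_{0J}&e_I\Theta_{IJ}+e_J\Theta_{00}&6\Theta_{0J}\\
\Theta_{JK}&e_J\Theta_{0K}+e_K\Theta_{0J}&2\Theta_{JK}+2\delta_{JK}\Theta_{00}
\end{array}
\]
With $L_{b,c}u=\ddot u+b\dot u-e_Ie_Iu+cu$, Eqs.~\eqref{eq:phi}, \eqref{eq:covariant} and~\eqref{eq:div} become
\begin{align}
L_{3,m_0^2}\,\phi&\simeq0,\nonumber\\
L_{5,m_0^2+6}\,V_0&\simeq-2\zeta m\phi,\nonumber\\
L_{3,m_0^2+2}\,V_J&\simeq-2e_JV_0,\nonumber\\
L_{7,\mu^2+10}\,\Theta_{00}&\simeq-4d_0,\label{eq:triangular}\\
L_{5,\mu^2+4}\,\Theta_{0J}&\simeq-2d_J-2e_J\Theta_{00},\nonumber\\
L_{3,\mu^2}\,\Theta_{JK}&\simeq2\delta_{JK}\Theta_{00}-2e_J\Theta_{0K}-2e_K\Theta_{0J}.\nonumber
\end{align}
The last three lines hold for $(\Theta,\mu^2,d)=(U,m_0^2+6,\frac34mV)$ and for $(\psi,M^2,0)$. We order the unknowns in ten blocks,
\begin{equation}\label{eq:blocks}
\phi,\ \ V_0,\ \ V_J,\ \ U_{00},\ \ U_{0J},\ \ U_{JK},\ \ \psi_{00},\ \ \psi_{0J},\ \ \psi_{JK},\ \ v .
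\end{equation}
The linear source of each block involves only earlier blocks. In every operator $L_{b,c}$ we have $3\le b\le7$ and $c\ge\sigma$, and $c/m^2$ is bounded above and away from zero on the range~\eqref{eq:range}.

\subsection{Energy estimates for spacetime stability}\label{sec:energy}

We now prove Theorem~\ref{thm:stability}. The use of a hierarchy of damped energies follows Ringstr\"om's work on the Einstein equations~\cite{Ringstrom}. Below, $C$ depends only on the quantities listed in the theorem. In particular it is independent of $m$ and $t_0$.

Choose $\kappa>0$ so small that $\|f-\mathbf 1\|_s\le\kappa$ implies $\|f^{-1}\|_s\le C$. Consider a smooth solution on an interval $[t_0,t_1)$ on which
\begin{equation}\label{eq:bootstrap}
\cN\le1,\qquad \int_{t_0}^t\cN\,dt'\le1,\qquad \|f-\mathbf 1\|_X\le\kappa .
\end{equation}

\paragraph{Products and commutators.}
For $n\ge3$ we use
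\begin{align}
\|uw\|_n&\le C_n\left(\|u\|_n\|w\|_{L^\infty}+\|u\|_{L^\infty}\|w\|_n\right),\label{eq:product}\\
\left|\langle u,e_Iw\rangle_n+\langle e_Iu,w\rangle_n\right|
&\le C_ne^{-t}\Big[\|f\|_3\|u\|_n\|w\|_n+\|f\|_n\big(\|u\|_3\|w\|_n+\|u\|_n\|w\|_3\big)\Big].\label{eq:skew}
\end{align}
The first is Moser's product inequality~\cite{Taylor}. For the second, commute each string $\partial^\beta$ of at most $n$ derivatives through $e_I$, using Moser's commutator inequality
\[
\|[\partial^\beta,f_I{}^i\partial_i]w\|_0\le C_n\left(\|f\|_{C^1}\|w\|_n+\|f\|_n\|w\|_{C^1}\right).
\]
Then integrate the remaining term $e_I(\partial^\beta u\,\partial^\beta w)$ by parts and use $H^3\subset C^1$. Eq.~\eqref{eq:product} also gives $\|uw\|_X\le C\|u\|_X\|w\|_X$.

\paragraph{Error terms.}
Since $e^{-t}\partial_i=(f^{-1})_i{}^Ie_I$, we have
\begin{equation}\label{eq:PhiX}
\|\Phi\|_X\le C\Big(\|\Phi\|_s+m^{-1}\sum_I\|e_I\Phi\|_s\Big)\le C\cN .
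\end{equation}
In the other direction, $\|e_Iv\|_s\le Cm\cN$ and $\|e_Iv\|_{s-1}\le C\cN$. Eqs.~\eqref{eq:Zsplit} and~\eqref{eq:K}, with the Maxwell equations for $\dot F$, then give
\begin{equation}\label{eq:curvbounds}
\begin{split}
\|Z\|_s+\|\cK\|_{s-1}+\|\nabla F\|_{s-1}&\le C\cN,\\
\|\nabla Z\|_s+\|\cK\|_s+\|\nabla F\|_s&\le Cm\cN .
\end{split}
\end{equation}
Every error term is at least quadratic. Apart from $\nabla F*\nabla F$, each has at most one factor whose $H^s$ bound is $Cm\cN$, and its other factors are bounded by $C\cN$. For $\nabla F*\nabla F$ we use Eq.~\eqref{eq:product} and $\|\nabla F\|_{L^\infty}\le C\cN$. In all cases
\begin{equation}\label{eq:error}
\|\text{error terms}\|_s\le Cm\cN^2 .
\end{equation}

\paragraph{Massive blocks.}
Let $L_{b,c}u=J$ be one of Eqs.~\eqref{eq:triangular}, with the error terms included in $J$. Put $w=\dot u+u$ and $p_I=e_Iu$. Since $[e_0,e_I]=-k_{IJ}e_J$,
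\begin{equation}
\dot w=e_Ip_I-(b-1)\dot u-cu+J,\qquad \dot p_I=e_Iw-2p_I-q_{IK}p_K .
\end{equation}
Define
\begin{equation}
\cE[u]=m^{-2}\left(\|w\|_s^2+\|p\|_s^2+(c+b-1)\|u\|_s^2\right).
\end{equation}
This is uniformly equivalent to $\|u\|_s^2+m^{-2}\sum_\mu\|e_\mu u\|_s^2$. The terms in $\langle u,\dot u\rangle_s$ cancel in its derivative, leaving
\begin{align}
\frac{m^2}{2}\frac{d\cE[u]}{dt}={}&-(b-1)\|\dot u\|_s^2-2\|p\|_s^2-c\|u\|_s^2\nonumber\\
&+\langle w,e_Ip_I\rangle_s+\langle e_Iw,p_I\rangle_s-\langle p,qp\rangle_s+\langle w,J\rangle_s .
\end{align}
We have $m^2\cE[u]\le2\|\dot u\|_s^2+\|p\|_s^2+(c+8)\|u\|_s^2$. The first line is therefore at most $-\delta_0m^2\cE[u]$, where $\delta_0=\sigma/(\sigma+8)$. By Eq.~\eqref{eq:skew},
\begin{equation}
\frac12\frac{d\cE[u]}{dt}\le-\delta_0\cE[u]+C(e^{-t}+\cN)\cE[u]+\cE[u]^{1/2}\,\frac{\|J\|_s}{m}.
\end{equation}
The factor $1/m$ compensates the factor $m$ in Eq.~\eqref{eq:error}. It also compensates the factors $m$ and $e_J$ in the linear sources of Eq.~\eqref{eq:triangular}.

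Let $\cE_j$ be the sum of $\cE[u]$ over the components of the $j$th block in Eq.~\eqref{eq:blocks}. For $j\le9$ we have shown that
\begin{equation}\label{eq:block}
\tfrac12\dot\cE_j\le-\delta_0\cE_j+C\cE_j^{1/2}\sum_{i<j}\cE_i^{1/2}+C(e^{-t}+\cN)\cN^2 .
\end{equation}

\paragraph{Massless block.}
Put $\cE_{10}=\|v\|_X^2$ and pair Eq.~\eqref{eq:v} with $v$ in $X$. The weight $e^{-2t}$ decreases, so its derivative may be dropped. By Eq.~\eqref{eq:damping}, the matrix $\mathsf D$ contributes at most $-\cE_{10}$. By the symmetry of $\mathsf A^I$ and Eq.~\eqref{eq:skew} with $n=s$ and $s+1$, the principal part contributes at most $Ce^{-t}\|f\|_X\cE_{10}$. Finally $\|Q_\zeta(v)\|_X\le C\cN^2$, and Eq.~\eqref{eq:PhiX} gives $\|Z_{\rm m}\|_X\le C\sum_{i\le9}\cE_i^{1/2}$. Hence Eq.~\eqref{eq:block} also holds for $j=10$.

\paragraph{Decay.}
Let $\cE=\sum_j\eta^{2j}\cE_j$ with $0<\eta<1$. For $i<j$ we have $\eta^{2j}(\cE_i\cE_j)^{1/2}\le\eta\cE$, so the coupling terms in Eq.~\eqref{eq:block} contribute at most $C\eta\cE$. Fix $\eta$ so that $C\eta\le\delta_0-\delta$. Then $\cE$ is uniformly equivalent to $\cN^2$, and
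\begin{equation}
\tfrac12\dot\cE\le\left[-\delta+C(e^{-t}+\cN)\right]\cE .
\end{equation}
The integral of $e^{-t}+\cN$ is at most $2$. Gr\"onwall's inequality and Eq.~\eqref{eq:f} give
\begin{equation}\label{eq:closed}
\cN(t)\le C\cN(t_0)e^{-\delta(t-t_0)},\qquad
\|f(t)-\mathbf 1\|_X\le\varepsilon+C\int_{t_0}^t\cN\,dt'\le C\varepsilon .
\end{equation}
For small $\varepsilon_0$ this strictly improves all three assumptions~\eqref{eq:bootstrap}. By continuity, Eq.~\eqref{eq:closed} holds as long as the smooth solution exists. With Eq.~\eqref{eq:curvbounds} it gives Eq.~\eqref{eq:decay}.

\paragraph{Global existence and completeness.}
Suppose that the maximal time $t_1$ of smooth existence in Gaussian coordinates is finite. For $n>s$, let $\cE^{(n)}$ and $X_n$ be defined with $n$ in place of $s$, and repeat the estimates above. In Eqs.~\eqref{eq:product} and~\eqref{eq:skew} the low norms are now bounded by Eq.~\eqref{eq:closed}, and $\|f^{-1}\|_n\le C_n\|f\|_n$. Every source is thus bounded linearly in the high norms, and
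\[
\frac{d}{dt}\left(\cE^{(n)}+\|f\|_{X_n}^2\right)\le C(n,m,t_1)\left(\cE^{(n)}+\|f\|_{X_n}^2\right).
\]
All spatial derivatives stay bounded up to $t_1$. So do all time derivatives, by Eqs.~\eqref{eq:f}, \eqref{eq:v} and~\eqref{eq:triangular}. The solution extends smoothly to $t_1$, where $f$ is invertible and the constraints hold. Appendix~\ref{app:local} gives a development of these data. In Gaussian coordinates it obeys the same evolution equations, so it joins our solution smoothly. This contradicts maximality, and $t_1=\infty$.

By Eqs.~\eqref{eq:f} and~\eqref{eq:closed}, $f$ converges in $H^s$ to an invertible limit, so $e^{-2t}\gamma_t$ converges. Along a future-directed causal geodesic with affine parameter $\lambda$ and tangent $\xi$,
\[
\frac{d^2t}{d\lambda^2}=-k_{IJ}\xi^I\xi^J\le0,
\]
because $q$ is small. Thus $t$ grows at most linearly in $\lambda$. Since $\Sigma$ is compact, $t\to\infty$ along a future-inextendible causal geodesic, and so $\lambda\to\infty$. This proves Theorem~\ref{thm:stability}.

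\subsection{Comparison with general relativity}

The Ricci tensor of our solutions can differ from its value in general relativity by $\varepsilon H^2$, however large the masses are. We now show that the metric and connection are nevertheless close to those of general relativity.

Let $(f',v')$ be a smooth Einstein--Maxwell solution with the same $\Lambda$, in the same gauge, with $\|f'-\mathbf 1\|_s+\|v'\|_s\le\varepsilon$ at $t_0$. It obeys Eqs.~\eqref{eq:f} and~\eqref{eq:v} with $Z_{\rm m}=0$ and $\zeta=1$. The argument of Section~\ref{sec:energy}, applied to the last block alone in $H^s$, shows that it is global and that $\|f'\|_s\le C$ and $\|v'\|_s\le C\varepsilon e^{-\delta\tau}$, where $\tau=t-t_0$. Define
\begin{equation}
\Delta(t)=\|f-f'\|_{s-1}+e^{\delta\tau}\|v-v'\|_{s-1}.
\end{equation}

\begin{theorem}\label{thm:GR}
After decreasing $\varepsilon_0$ if necessary, the solutions of Theorem~\ref{thm:stability} satisfy
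\begin{equation}\label{eq:GR}
\sup_{t\ge t_0}\Delta(t)\le C\left(\Delta(t_0)+\frac{\varepsilon}{m}\right),
\end{equation}
with $\varepsilon_0$ and $C$ uniform on the range~\eqref{eq:range}.
\end{theorem}

To prove this we subtract the time integral of the oscillating source, a standard device for fast singular limits~\cite{Schochet}. Each component $u$ of $\Phi$ obeys $L_{b,c}u=J$ with $\|J\|_s\le Cm\cN$, so
\begin{equation}
u=-\partial_t\left(\frac{\dot u}{c}\right)+\frac1c\left(J-b\dot u+e_Ip_I\right).
\end{equation}
Here $c\ge m^2/C$ and $\|\dot u\|_s+\|p\|_s\le Cm\cN$. Since $\ell(Z_{\rm m})$ is a linear combination of such components,
\begin{equation}
\ell(Z_{\rm m})=\dot Y+\widetilde Y,\qquad
\|Y\|_s+\|\widetilde Y\|_{s-1}\le\frac{C\varepsilon}{m}e^{-\delta\tau}.
\end{equation}
The corrected difference $z=v-v'-Y$ satisfies
\begin{equation}
\dot z+\mathsf A^Ie_Iz+\mathsf Dz
=-\mathsf A^I(e_I-e_I')v'+Q_\zeta(v)-Q_1(v')+\widetilde Y-\mathsf A^Ie_IY-\mathsf DY .
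\end{equation}
We pair this with $z$ in $H^{s-1}$ and use Eqs.~\eqref{eq:damping} and~\eqref{eq:skew}, and $1-\zeta=4/m^2$. The result is
\begin{equation}
\frac{d}{dt}\|z\|_{s-1}\le\left(-1+Ce^{-t}+C\varepsilon e^{-\delta\tau}\right)\|z\|_{s-1}
+C\varepsilon e^{-\delta\tau}\left(\Delta_f+\frac1m\right),
\end{equation}
where $\Delta_f=\sup_t\|f-f'\|_{s-1}$ is finite. Because $\delta<1$, integration gives
\begin{equation}\label{eq:vdiff}
e^{\delta\tau}\|v-v'\|_{s-1}\le C\left(\Delta(t_0)+\varepsilon/m+\varepsilon\Delta_f\right).
\end{equation}
Integrating $\partial_t(f-f')=-q(f-f')-(q-q')f'$ bounds $\Delta_f$ by the right-hand side of Eq.~\eqref{eq:vdiff}, with a larger $C$. For small $\varepsilon_0$ the term $C\varepsilon\Delta_f$ is absorbed, and Theorem~\ref{thm:GR} follows.

For example, the data~\eqref{eq:example} on the flat torus have $\Delta(t_0)=0$ relative to exact de Sitter spacetime. Their rescaled spatial metric stays within $C\varepsilon/m$ of the flat one for all time.

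\subsection{Instability and conditions on the couplings}\label{sec:couplings}

Finally we drop the assumption~\eqref{eq:range} and show that Eq.~\eqref{eq:criterion} is necessary. Homogeneous instabilities of this kind are known~\cite{BH,TT,Matsui}. We include a short proof to confirm that their threshold is the one in Theorem~\ref{thm:stability}.

Take homogeneous data with $F=0$ on the flat torus. By uniqueness the solution stays homogeneous, with $\omega=0$. Eqs.~\eqref{eq:phi}, \eqref{eq:S}, \eqref{eq:frame} and~\eqref{eq:K} reduce to a polynomial system $\dot y=\mathsf Ly+O(|y|^2)$ for $y=(q,Z,\dot Z)$. When Eq.~\eqref{eq:criterion} holds, $|y|$ and $\cN$ are comparable near the origin at fixed masses, and Eq.~\eqref{eq:closed} gives
\begin{equation}\label{eq:expstab}
|y(t)|\le C|y(t_0)|e^{-\delta\tau}
\end{equation}
for small data.

\begin{theorem}\label{thm:instability}
If $m_0^2<0$ or $M^2<0$, there is $y_*>0$ such that solutions with arbitrarily small $|y(t_0)|$ reach $|y|=y_*$. If $M^2=0$, no estimate~\eqref{eq:expstab} with $\delta>0$ holds for all small data.
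\end{theorem}

We use two families of exact data, each of the form $y(t_0)=\varepsilon y_0+O(\varepsilon^2)$. The first consists of the solutions of Eq.~\eqref{eq:FLRW} with $h=1$ and $\dot h=\varepsilon$ at $t_0$. They have $\phi=6\varepsilon$ and $\dot\phi=6\varepsilon+3\varepsilon^2$ initially. The second is Eq.~\eqref{eq:example} with $\chi=\varepsilon\chi_0$, where $\chi_0\neq0$ is constant and traceless. It has $\phi\equiv0$, and $S_{0\mu}=0$ to first order by Eq.~\eqref{eq:triangular} applied to $\Theta=S$. To first order in $\varepsilon$ the two families obey, respectively,
\begin{equation}
\ddot\phi+3\dot\phi+m_0^2\phi=0,\qquad \ddot S_{IJ}+3\dot S_{IJ}+M^2S_{IJ}=0 .
\end{equation}

If the relevant squared mass is negative, the solution with these initial values grows exponentially. Hence $y_0$ is not in the centre-stable subspace of $\mathsf L$. By the centre-stable manifold theorem~\cite{Shub}, all forward orbits that remain in a sufficiently small ball lie on a $C^1$ manifold tangent to that subspace. For small $\varepsilon\ne0$ our data are not on this manifold, so the orbit leaves the ball.

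If $M^2=0$, the first-order solution $S_{IJ}=\frac13\varepsilon(\chi_0)_{IJ}(1-e^{-3\tau})$ does not decay. Dividing Eq.~\eqref{eq:expstab} by $\varepsilon$ and letting $\varepsilon\to0$ gives a contradiction. This proves Theorem~\ref{thm:instability}.

We now restore $H$. By Eq.~\eqref{eq:masses} and Theorems~\ref{thm:stability} and~\ref{thm:instability}, de Sitter spacetime is nonlinearly exponentially stable if and only if
\begin{equation}\label{eq:final}
\alpha_1>0\qquad\text{and}\qquad
\left(\ \alpha_2<0\quad\text{or}\quad \alpha_2>\frac{\MP^2}{2H^2}+12\alpha_1\ \right).
\end{equation}
The second branch is the range $0<M^2<2H^2$ below the Higuchi bound~\cite{Higuchi}, which is thus classically stable.

The first branch contains couplings of order one, such as $(a_1,a_2,a_3)=(1,-1,0)$. For fixed $\alpha_1>0$ and $\alpha_2<0$, the masses lie in a single range~\eqref{eq:range} for all $0<H\le\MP$. The same $\varepsilon_0$, $C$ and $\delta$ then apply at $H\sim10^{14}$\,GeV and at $H\sim10^{-42}$\,GeV. The small parameter in Eq.~\eqref{eq:GR} satisfies
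\begin{equation}
\frac1m\le\sqrt{6\alpha_1}\,\frac{H}{\MP},
\end{equation}
and is of order $10^{-60}$ for the present Hubble parameter.

The condition $|\alpha_1|\gtrsim10^{118}$ is therefore neither necessary nor sufficient for classical stability. For $\alpha_1<0$ it slows the instability to a cosmological time scale, as found in Refs.~\cite{Matsui,MW}, but does not remove it.

\section{Conclusion}\label{sec:conclusion}

We have determined when de Sitter spacetime is nonlinearly exponentially stable in quadratic gravity with a Maxwell field. Under the condition~\eqref{eq:final}, all sufficiently small perturbations give future complete spacetimes in which the ghost, the scalar mode, the Weyl tensor and the electromagnetic field decay. On this background, growth of metric potentials in a particular slicing cannot signal an instability of the geometry. The neighbourhood of stability, measured by curvature in Hubble units, does not shrink as $H/\MP\to0$. The deviation from general relativity is $O(H/\MP)$ and does not accumulate with time, although the heavy modes are retained in both the equations and the data.

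These results concern the classical equations of the action~\eqref{eq:action} with constant couplings. They do not address quantum particle production, ghost-induced vacuum decay, operators with more derivatives, or nonlocal terms, including those behind the anomaly term of Ref.~\cite{Matsui}. They do not cover radiation-dominated or slow-roll backgrounds. Uniformity requires comparable masses and curvature perturbations that are small compared with $H^2$. In particular, FLRW data whose Hubble rate is displaced by a fixed fraction leave our neighbourhood as $m\to\infty$, and their stability without symmetry remains open.

\appendix

\section{Geometrical tensors in the Gaussian frame}\label{app:frame}

Here we derive Eqs.~\eqref{eq:f}, \eqref{eq:frame} and~\eqref{eq:K}. Our convention is $R_{\mu\nu\kappa\lambda}=g(R(e_\mu,e_\nu)e_\lambda,e_\kappa)$. Eq.~\eqref{eq:connection} gives $[e_0,e_I]=-k_{IJ}e_J$, which is Eq.~\eqref{eq:f}. It also gives
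\begin{align}
R_{0IJ0}&=\dot k_{IJ}+k_{IK}k_{KJ},\nonumber\\
R_{0IKJ}&=\epsilon_{JKL}\left(\dot\omega_{IL}+k_{IM}\omega_{ML}\right)=D_Jk_{KI}-D_Kk_{JI},\label{eq:Riemann}\\
R_{MIKJ}&={}^{(3)}\!R_{MIKJ}+k_{MK}k_{IJ}-k_{MJ}k_{IK},\nonumber\\
{}^{(3)}\!R_{MIKJ}&=\epsilon_{JKL}\left(e_M\omega_{IL}-e_I\omega_{ML}\right)+\omega*\omega .\nonumber
\end{align}
The second expression for $R_{0IKJ}$ is the Codazzi equation. The contractions are
\begin{gather}
R_{00}=-\partial_t\tr k-|k|^2,\qquad R_{0I}=D_Jk_{JI}-D_I\tr k,\nonumber\\
R_{IJ}={}^{(3)}\!R_{IJ}+\dot k_{IJ}+(\tr k)k_{IJ}.
\end{gather}
The formula for $R_{00}$ is the equation for $\theta$. Next,
\begin{align}
{}^{(3)}G_{AB}&=-\tfrac14\epsilon_{AMI}\epsilon_{BKJ}\,{}^{(3)}\!R_{MIKJ}=(\curl\omega)_{AB}+\omega*\omega,\nonumber\\
{}^{(3)}\!R&=R_{00}+R_{II}-(\tr k)^2+|k|^2=Z_{00}+Z_{II}-4\theta+q*q .
\end{align}
Inserting these in the formula for $R_{IJ}$ gives the equation for $q$. From the second line of Eq.~\eqref{eq:Riemann},
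\begin{equation}
\dot\omega_{IL}+k_{IM}\omega_{ML}=\epsilon_{LJK}D_Jk_{KI}=\epsilon_{IJK}D_Jk_{KL}-\epsilon_{ILK}R_{0K}.
\end{equation}
Since $D_Jk_{KL}=e_Jq_{KL}+\omega*q$, this is the equation for $\omega$. Eliminating $\dot k$ from Eq.~\eqref{eq:Riemann} gives Eq.~\eqref{eq:K}.

\section{Local existence and propagation of the constraints}\label{app:local}

In this appendix we adapt the argument of Noakes~\cite{Noakes} to include $\Lambda$ and the Maxwell field. We regard $g,\phi,S,F$ as independent unknowns. Let $\Gamma^\mu=g^{\kappa\lambda}(\Gamma^\mu_{\kappa\lambda}-\hat\Gamma^\mu_{\kappa\lambda})$, where $\hat\Gamma$ is the connection of a fixed background metric. The reduced system consists of Eqs.~\eqref{eq:phi} and~\eqref{eq:S}, the wave equation $(dd^\dagger+d^\dagger d)F=0$, and
\begin{equation}\label{eq:reduced}
R_{\mu\nu}-\nabla_{(\mu}\Gamma_{\nu)}=S_{\mu\nu}+\tfrac14(12+\phi)g_{\mu\nu}.
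\end{equation}

The equations for $S$ and $F$ contain second derivatives of $g$ and $\phi$, while those for $g$ and $\phi$ contain no derivatives of $S$ or $F$. Differentiating the latter once gives a quasilinear wave system for $(g,\phi,\partial g,\partial\phi,S,F)$ with principal part $g^{\mu\nu}\partial_\mu\partial_\nu$. The reduced system is thus Leray hyperbolic, and smooth data on a closed spacelike slice have a unique smooth local solution~\cite{CB}. We choose the initial time derivatives of the lapse and shift so that $\Gamma=0$ on $\Sigma$, and take $\dot F$ from the Maxwell equations.

The trace of Eq.~\eqref{eq:S} is a homogeneous wave equation for $\tr S$, so $S$ stays traceless. The forms $dF$ and $d^\dagger F$ also obey homogeneous wave equations with zero data. Hence the Maxwell equations hold and $\nabla^\mu T_{\mu\nu}=0$.

The Bianchi identity applied to Eq.~\eqref{eq:reduced} gives
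\begin{equation}\label{eq:Gamma}
\Box\Gamma_\nu+R_{\nu\mu}\Gamma^\mu=-2\cD_\nu .
\end{equation}
To find an equation for $\cD$, we use the identity
\[
\nabla^\mu\Delta_LS_{\mu\nu}=\Box\nabla^\mu S_{\mu\nu}-R_\nu{}^\kappa\nabla^\mu S_{\mu\kappa}
+S^{\mu\kappa}\left(\nabla_\nu R_{\mu\kappa}-2\nabla_\mu R_{\nu\kappa}\right).
\]
Write $\equiv$ for equality up to terms linear in $\cD$, $\nabla\Gamma$ and $\nabla\nabla\Gamma$, and put
\[
I_\nu=S^{\mu\kappa}(\nabla_\nu S_{\mu\kappa}-2\nabla_\mu S_{\nu\kappa})-\tfrac12S_{\nu\mu}\nabla^\mu\phi.
\]
The terms of Eq.~\eqref{eq:S} have the divergences
\begin{align*}
\nabla^\mu\Delta_LS_{\mu\nu}&\equiv\Box\cD_\nu+\tfrac14m_0^2\nabla_\nu\phi+I_\nu,\\
2\nabla^\mu(S^2)^\circ_{\mu\nu}&\equiv-I_\nu,\\
-m_2^2\nabla^\mu S_{\mu\nu}&\equiv-\tfrac14m_2^2\nabla_\nu\phi,\\
\tfrac13(1-r)\nabla^\mu\left[(12+\phi)S-(\nabla\nabla\phi)^\circ\right]_{\mu\nu}&\equiv-\tfrac14(m_0^2-m_2^2)\nabla_\nu\phi .
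\end{align*}
Their sum gives $\Box\cD\equiv0$. With Eq.~\eqref{eq:Gamma} and its derivative, this is a linear homogeneous wave system for $(\Gamma,\nabla\Gamma,\cD)$.

On $\Sigma$ we have $\Gamma=0$ by choice. The first line of Eq.~\eqref{eq:constraints} gives $\nabla\Gamma=0$, as in general relativity. The last constraints give $\cD=\nabla\cD=0$, and Eq.~\eqref{eq:Gamma} then gives $\nabla\nabla\Gamma=0$. Thus $\Gamma$ and $\cD$ vanish identically, and $g$ solves Eq.~\eqref{eq:field}. Any solution can be put in the gauge $\Gamma=0$ near $\Sigma$, so the development is unique up to isometry. Since $\Sigma$ is compact, Gaussian coordinates exist for a short time.

\end{document}
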